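\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\id}{id}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
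\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{Optimal error estimates in the Banach space-valued\\ ergodic theorem for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper is concerned with almost additive functions on the finite subsets of a countable amenable group. We first show that such functions are nearly additive over fractional partitions. From this we obtain the Banach space-valued ergodic theorem of Pogorzelski and Schwarzenberger under weaker hypotheses, without quasi tilings, and with a new error estimate. The limit is approximated by means of the patterns on one arbitrary finite set, and the error is controlled by the relative boundary $\delta$ of that set, uniformly over all groups. For submodular boundary terms, which include the usual geometric ones, the error is $O(\delta\log(1/\delta))$. This is sharp for triangles in $\ZZ^2$, so the linear bound known for tiles does not extend to general sets. For the full class of boundary terms of Pogorzelski and Schwarzenberger the error is a power of $\delta$. We identify the critical power as the amplification exponent of De Morgan formulas, which lies between $0.305$ and $1/2$.
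\end{abstract}

\section{Introduction}

The subject of this paper is the error in the Banach space-valued ergodic theorem that {\sc Pogorzelski} and {\sc Schwarzenberger} established for all countable amenable groups, cf.\ \cite[Theorem~5.5]{PS16}. The work falls into three parts.
\begin{itemize}
\item We show that an almost additive set function is nearly additive over every fractional partition of a finite set (Theorems~\ref{thm:sub} and~\ref{thm:gen}). These statements take the place of the $\epsilon$-quasi tilings of {\sc Ornstein} and {\sc Weiss} \cite{OW87}.
\item We prove the ergodic theorem with an error estimate that refers to a single, arbitrary finite set and has universal constants (Theorem~\ref{thm:ET}).
\item We prove matching lower bounds (Theorems~\ref{thm:Z2} and~\ref{thm:Z}).
\end{itemize}

Let $G$ be a countable amenable group, colored by finitely many colors, and suppose that every pattern $P$ has a frequency $\nu_P$ along a F{\o}lner sequence $(U_j)$. Let $F$ be a Banach space-valued function on the finite subsets of $G$ which depends only on the pattern of a set and is additive up to a boundary term $b$, where $b(Q)\le D|Q|$. The ergodic theorem asserts that $\overline F=\lim_j F(U_j)/|U_j|$ exists. Write $\tilde F(P)$ for the value of $F$ on a set with pattern $P$, and $\cP(T)$ for the patterns on a non-empty finite set $T$. The natural approximation of $\overline F$ and the natural measure of its quality are
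\begin{equation}\label{eq:FT}
 F_T:=\sum_{P\in\cP(T)}\nu_P\frac{\tilde F(P)}{|T|}
 \qquad\text{and}\qquad
 \delta(T):=\frac{b(T)}{D|T|}\in[0,1].
\end{equation}
{\sc Lenz}, {\sc M\"uller} and {\sc Veseli\'c} \cite{LMV08} treated cubes in $\ZZ^d$. {\sc Lenz}, {\sc Schwarzenberger} and {\sc Veseli\'c} \cite{LSV11} treated F{\o}lner sets $T$ which tile $G$ along a symmetric grid, and proved for them
\begin{equation}\label{eq:linear}
 \|\overline F-F_T\|\le D\,\delta(T).
\end{equation}
The theorem of \cite{PS16} needs no such tiles, but its estimate is of a different kind. For an accuracy of order $\epsilon$ it uses a weighted combination of $F_{T_1},\dots,F_{T_N}$, where $N\approx\epsilon^{-1}\log(1/\epsilon)$ and each $T_{i+1}$ has to be almost invariant under $T_iT_i^{-1}$. It applies only from some index $j_0$ on, and it requires $b$ to be subadditive in the sense of Definition~\ref{def:sub}. The later quantitative theorems for general amenable groups known to us rely on quasi tilings as well, see \cite{Pog13,SSV18} and the survey \cite{SSV19}.

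This leaves the question of what becomes of \eqref{eq:linear} for an arbitrary set $T$ in an arbitrary amenable group. We show that
\begin{align}
 \|\overline F-F_T\|&\le 82\,D\,\delta(T)\log\frac{e}{\delta(T)}
 &&\text{if $b$ is submodular},\label{eq:introlog}\\
 \|\overline F-F_T\|&\le c_\gamma D\,\delta(T)^{\gamma}
 &&\text{if $b$ is subadditive and $0<\gamma<\gamma_*$}.\label{eq:introgamma}
\end{align}
The boundary terms in the applications of \cite{PS16} are all submodular, and \eqref{eq:introgamma} holds under exactly the hypotheses of \cite{PS16}. The order of \eqref{eq:introlog} is attained by a real-valued function on $\ZZ^2$, and \eqref{eq:introgamma} fails on $\ZZ$ for every $\gamma>\gamma_*$. The number $\gamma_*$ measures how strongly a Boolean formula of given size can amplify a small bias of its inputs. It satisfies $\log_2(\sqrt5-1)\le\gamma_*\le1/2$, so that $\gamma=0.3$ is admissible. We do not determine the numerical value of $\gamma_*$, and we do not decide the endpoint $\gamma=\gamma_*$.

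We now go through the sections and indicate the sources of the ideas. Section~\ref{sec:prelim} fixes the notation and defines $\gamma_*$. The lower bound on $\gamma_*$ is due to {\sc Valiant} \cite{Val84}. It is known to be optimal for formulas which read each variable only once, cf.\ \cite{Bop89,DZ97}.

Sections~\ref{sec:cover} and~\ref{sec:frac} involve no group. We cover a finite set by a Poisson sample of subsets, a device familiar from the work of {\sc Lindenstrauss} \cite{Lin01}, and we make no attempt to keep the subsets almost disjoint. Instead, the overlaps and the uncovered part are treated as two new fractional partitions. Their total mass is $2/e<1$, so the procedure can be iterated. For boundary terms which are only subadditive we also use the sampling argument behind the finite de Finetti theorem, cf.\ \cite{DF80}. The results are related to the theorem of {\sc Kalton} and {\sc Roberts} \cite{KR83} on real set functions which are additive up to a constant, and to the fractional subadditivity of submodular functions, cf.\ \cite{MT10}.

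The ergodic theorem is proved in Section~\ref{sec:ET}. Its convergence statement holds without subadditivity. In a related direction, {\sc Brice\~no} and {\sc Iommi} \cite{BI25} showed for residually finite amenable groups that almost additive maps can be approximated by ergodic sums. Their notion of almost additivity is weaker than the one used here, see Remark~\ref{rem:nocolor}. Section~\ref{sec:opt} contains the two lower bounds. The first one sums a defect over dyadic scales, as is customary in quantitative differentiation, cf.\ \cite{CKN11}. Section~\ref{sec:IDS} states the resulting estimate for the integrated density of states. The proofs of Lemmas~\ref{lem:gamma} and~\ref{lem:high} are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a countable amenable group with unit element $\id$, let $\cF(G)$ be the family of its finite subsets, and let $X$ be a Banach space. For $K,Q\in\cF(G)$ with $K\ne\emptyset$ we put
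\[
 \partial_K(Q):=\{g\in G\mid Kg\cap Q\ne\emptyset\text{ and }Kg\setminus Q\neq\emptyset\}.
\]
A sequence $(U_j)$ of non-empty finite sets is a \emph{F{\o}lner sequence} if $|\partial_K(U_j)|/|U_j|\to0$ for every such $K$. The symbol $\log$ denotes the natural logarithm.

\begin{Definition}\label{def:sub}
A non-negative set function $b$ is called \emph{subadditive} if each of $b(A\cap B)$, $b(A\cup B)$ and $b(A\setminus B)$ is at most $b(A)+b(B)$, for all $A,B$. We call it \emph{submodular} if it is subadditive and in addition
\[
 b(A\cup B)+b(A\cap B)\le b(A)+b(B)\qquad\text{for all }A,B.
\]
\end{Definition}

\begin{Definition}\label{def:bt}
A \emph{boundary term} is a function $b:\cF(G)\to[0,\infty)$, together with a constant $D>0$, such that $b(Qg)=b(Q)\le D|Q|$ for all $Q$ and $g$, and $b(U_j)/|U_j|\to0$ along every F{\o}lner sequence. A function $F:\cF(G)\to X$ is \emph{almost additive} with boundary term $b$ if
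\begin{equation}\label{eq:aa}
 \Bigl\|F\Bigl(\bigcup_{i=1}^kQ_i\Bigr)-\sum_{i=1}^kF(Q_i)\Bigr\|\le\sum_{i=1}^kb(Q_i)
\end{equation}
for all pairwise disjoint $Q_1,\dots,Q_k$.
\end{Definition}

This is the definition of \cite{LSV11}. The boundary terms of \cite[Definition~5.1]{PS16} are precisely the subadditive ones. Inequality \eqref{eq:aa} implies $F(\emptyset)=0$ and
\begin{equation}\label{eq:points}
 \Bigl\|F(Q)-\sum_{x\in Q}F(\{x\})\Bigr\|\le D|Q|.
\end{equation}

\begin{Lemma}\label{lem:geom}
\begin{enumerate}[(a)]
\item For every non-empty $K\in\cF(G)$, the function $Q\mapsto|\partial_K(Q)|$ is a submodular boundary term with $D=|K|$.
\item For every boundary term $b$ and every $\epsilon>0$ there are $K$ and $M>0$ such that $b(Q)\le b_\epsilon(Q):=\epsilon|Q|+M|\partial_K(Q)|$ for all $Q\in\cF(G)$. The function $b_\epsilon$ is submodular.
\end{enumerate}
\end{Lemma}

\begin{proof}
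(a) We have $\partial_K(Qg)=\partial_K(Q)g$ and $\partial_K(Q)\subseteq K^{-1}Q$. If $Kg$ is split neither by $A$ nor by $B$, then it is not split by $A\cap B$, $A\cup B$ or $A\setminus B$. This gives subadditivity. The indicator of $g\in\partial_K(Q)$ equals $1-\one_{Kg\subseteq Q}-\one_{Kg\cap Q=\emptyset}$, and both subtracted terms $f$ satisfy $f(A\cup B)+f(A\cap B)\ge f(A)+f(B)$. Summation over $g$ gives submodularity.

(b) Let $(K_n)$ be an increasing sequence of non-empty finite sets exhausting $G$. If the assertion fails, there are non-empty $Q_n$ with $b(Q_n)>\epsilon|Q_n|+n|\partial_{K_n}(Q_n)|$. Then $|\partial_{K_n}(Q_n)|\le D|Q_n|/n$, so $(Q_n)$ is a F{\o}lner sequence. This contradicts $b(Q_n)>\epsilon|Q_n|$. The last statement follows from (a).
\end{proof}

We also need some notions for Boolean functions $\phi:\{0,1\}^n\to\{0,1\}$. A \emph{De Morgan formula} is an expression built from the literals $x_i$ and $\neg x_i$ by means of $\wedge$ and $\vee$. Its size is the number of occurrences of literals. Let $L(\phi)$ be the least size of a formula for $\phi$, with $L(\phi)=0$ for constant $\phi$. Then $L(\neg\phi)=L(\phi)$, the size is subadditive under $\wedge$ and $\vee$, and $\phi$ depends on at most $L(\phi)$ variables. For $f:\{0,1\}^n\to\RR$ let $\pi_p(f)$ be the expectation of $f$ when the variables are independent and equal to $1$ with probability $p$. We set
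\[
 \pi(f):=\pi_{1/2}(f),\qquad a(f):=\frac{d}{dp}\pi_p(f)\Big|_{p=1/2}.
\]

\begin{Definition}
The \emph{amplification exponent} $\gamma_*$ is the least number $\gamma\geq 0$ such that $|a(\phi)|\le L(\phi)^\gamma$ for all non-constant Boolean functions $\phi$, in any number of variables.
\end{Definition}

\begin{Lemma}\label{lem:gamma}
\begin{enumerate}[(a)]
\item One has $0.3057\ldots=\log_2(\sqrt5-1)\le\gamma_*\le1/2$.
\item Every Boolean function $\phi$ satisfies $\eta^{\gamma_*}|a(\phi)|\le6\,(\pi(\phi)+\eta L(\phi))$ for all $\eta>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
See Section~\ref{sec:app}.
\end{proof}

\section{Covering lemmas}\label{sec:cover}

In this section and the next we work in the following setting.

\begin{Assumption}\label{ass:U}
Let $U$ be a non-empty finite set and $D>0$. Let $b:2^U\to[0,\infty)$ be subadditive with $b(\emptyset)=0$, and let $F:2^U\to X$ satisfy \eqref{eq:aa} and \eqref{eq:points}.
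\end{Assumption}

\begin{Definition}
A \emph{fractional partition} of $U$ is a function $w:2^U\to[0,\infty)$ with $\sum_{A\ni x}w(A)=1$ for every $x\in U$. For a set function $f$ we write $f(w):=\sum_Aw(A)f(A)$, and we put
\[
 \cE(w):=F(w)-F(U).
\]
\end{Definition}

Subtracting $A\mapsto\sum_{x\in A}F(\{x\})$ from $F$ affects neither \eqref{eq:aa} nor $\cE(w)$. We may also divide $F$ and $b$ by $D|U|$. Hence we assume throughout this section, and in the proofs of the next one, that
\begin{equation}\label{eq:norm}
 D|U|=1\qquad\text{and}\qquad\|F(A)\|\le\lambda(A):=|A|/|U|\quad(A\subseteq U).
\end{equation}
In particular, $\|\cE(w)\|\le2$.

\begin{Lemma}\label{lem:overlap}
Let $Q_1,\dots,Q_n\subseteq U$ have union $W$, and put $O_i:=Q_i\cap(Q_1\cup\dots\cup Q_{i-1})$. Then
\begin{equation}\label{eq:overlap}
 \Bigl\|\sum_iF(Q_i)-F(W)-\sum_iF(O_i)\Bigr\|\le\sum_i\bigl(2b(Q_i)+3b(O_i)\bigr).
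\end{equation}
If $b$ is submodular, then moreover $b(W)+\sum_ib(O_i)\le\sum_ib(Q_i)$.
\end{Lemma}

\begin{proof}
The sets $R_i:=Q_i\setminus O_i$ partition $W$, and $Q_i$ is the disjoint union of $R_i$ and $O_i$. By \eqref{eq:aa} the left side of \eqref{eq:overlap} is at most $\sum_i(2b(R_i)+b(O_i))$. Now use $b(R_i)\le b(Q_i)+b(O_i)$. For the second claim, sum the inequalities
\[
 b(Q_1\cup\dots\cup Q_i)+b(O_i)\le b(Q_1\cup\dots\cup Q_{i-1})+b(Q_i).\qedhere
\]
\end{proof}

Given a fractional partition $w$ and $t>0$, a \emph{Poisson sample of intensity $t$} is a sequence $Q_1,\dots,Q_n$ of independent sets with law proportional to $w$, whose length $n$ is an independent Poisson variable with mean $t\sum_Aw(A)$. We denote its union by $W_t$. We have $\EE\sum_if(Q_i)=tf(w)$ for every set function $f$. The number of sets $Q_i$ containing a given point $x$ is Poisson distributed with mean $t$. With $p_t:=1-e^{-t}$ it follows that
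\begin{equation}\label{eq:poisson}
 \PP(x\in W_t)=p_t,\qquad\EE\,|\{i\mid x\in O_i\}|=t-p_t,\qquad\EE\,b(W_t)\le t\,b(w).
\end{equation}
The union of two independent copies of $W_t$ has the law of $W_{2t}$.

The rest of this section is needed only when $b$ is not submodular. We say that a random set $A\subseteq U$ has \emph{density} $p$ if $\PP(x\in A)=p$ for all $x\in U$. Put
\[
 \hat b(A):=\max\{b(A),b(U\setminus A)\}\le b(A)+b(U).
\]
This function is invariant under complements and subadditive under $\cap$ and $\cup$. For $\beta>0$ let $\cR(\beta)$ be the class of random sets $A$ of density $1/2$ with $\EE\,\hat b(A)\le\beta$.

Let $A\in\cR(\beta)$ and let $A_1,A_2,\dots$ be independent copies of $A$. A Boolean function $\phi$ defines a Boolean combination $\phi(A_1,\dots,A_n)\subseteq U$, and we set
\[
 \Phi(\phi):=\EE\,F(\phi(A_1,\dots,A_n)).
\]
Then $\Phi$ is invariant under permutations of the variables, and $\|\Phi(\phi)\|\le\pi(\phi)$ by \eqref{eq:norm}. For non-constant $\phi$, induction on a formula gives $\EE\,\hat b(\phi(A_1,\dots,A_n))\le L(\phi)\beta$. Therefore, if a Boolean function $\phi$ is the sum of Boolean functions $\phi_1,\dots,\phi_r$, then
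\begin{equation}\label{eq:Phi}
 \Bigl\|\Phi(\phi)-\sum_i\Phi(\phi_i)\Bigr\|\le\beta\sum_iL(\phi_i).
\end{equation}
Here summands $\phi_i\equiv0$ contribute nothing, and if some $\phi_i\equiv1$, the left side vanishes.

For $\sigma\in\{0,1\}^k$ let $\alpha_\sigma$ be the indicator function of $(x_1,\dots,x_k)=\sigma$, and let $\chi(\sigma):=\prod_i(2\sigma_i-1)$. We define the \emph{moments} of $A$ by $m_0(A):=F(U)$ and
\[
 m_k(A):=\sum_{\sigma\in\{0,1\}^k}\chi(\sigma)\Phi(\alpha_\sigma),\qquad\text{and we put}\qquad M_k(\beta):=\sup_{A\in\cR(\beta)}\|m_k(A)\|\le1,
\]
where $\sup\emptyset=0$. Below, $O_n(\beta)$ stands for a vector whose norm is at most $\beta$ times a constant depending only on $n$.

\begin{Lemma}\label{lem:expand}
Let $A\in\cR(\beta)$, and let $\phi$ be a Boolean function of $n$ variables with $\pi_{(1+z)/2}(\phi)=\sum_jc_jz^j$. Then $\Phi(\phi)=\sum_jc_jm_j(A)+O_n(\beta)$.
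\end{Lemma}

\begin{proof}
Consider the linear map $\Phi_n(f):=\sum_{\sigma\in\{0,1\}^n}f(\sigma)\Phi(\alpha_\sigma)$ on real functions $f$. By \eqref{eq:Phi}, $\Phi_n(\psi)=\Phi(\psi)+O_n(\beta)$ for Boolean $\psi$. For $S\subseteq\{1,\dots,n\}$ write $\chi_S:=\prod_{i\in S}(2x_i-1)$ as a signed sum of indicators of the values of $(x_i)_{i\in S}$. The symmetry of $\Phi$ then gives $\Phi_n(\chi_S)=m_{|S|}(A)+O_n(\beta)$. Since $\pi_{(1+z)/2}(\chi_S)=z^{|S|}$, the claim follows by expanding $\phi$ in the orthonormal basis $(\chi_S)$.
\end{proof}

\begin{Lemma}\label{lem:high}
For every $k\ge16$ there is a constant $c_k$, depending only on $k$, such that $M_k(\beta)\le c_k\beta^{1/2}$ for all $0<\beta\le1$.
\end{Lemma}

\begin{proof}
See Section~\ref{sec:app}.
\end{proof}

The next result passes from the high moments to the first one.

\begin{Proposition}\label{prop:random}
Let $0<\gamma<\gamma_*$. There is a constant $c$, depending only on $\gamma$, such that
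\[
 \|\EE F(A)-pF(U)\|\le c\beta^\gamma
\]
whenever $\beta>0$, $b(U)\le\beta$, and $A$ is a random set of density $p\le1/2$ with $\EE\,b(A)\le\beta$.
\end{Proposition}

\begin{proof}
All constants in this proof depend only on $\gamma$. By the definition of $\gamma_*$ there is a non-constant Boolean function $\phi$ of $n$ variables such that $a:=a(\phi)$ and $L:=L(\phi)$ satisfy $a>L^\gamma\ge1$. (Pass to $\neg\phi$ to make $a$ positive.) Put $\phi^*(x):=\neg\phi(\neg x_1,\dots,\neg x_n)$ and
\[
 g(z):=\pi_{(1+z)/2}(\phi+\phi^*-1)=\pi_{(1+z)/2}(\phi)-\pi_{(1-z)/2}(\phi).
\]
This is an odd polynomial of degree at most $n$ with $g'(0)=a$.

For $A\in\cR(\beta)$ let $A'$ be either $\phi(A_1,\dots,A_n)$ or $\phi^*(A_1,\dots,A_n)$, according to an independent fair coin. As $g(0)=0$ and $L(\phi^*)=L$, we have $A'\in\cR(L\beta)$. Let $1\le k<16$. We obtain $k$ independent copies of $A'$ from $k$ coins and $kn$ copies of $A$. Condition on the coins, which select functions $\phi_1,\dots,\phi_k$ of disjoint blocks of variables. Let $\psi_\sigma$ be the indicator of $(\phi_1,\dots,\phi_k)=\sigma$. Then $\sum_\sigma\chi(\sigma)\psi_\sigma=\prod_i(2\phi_i-1)$, and the average over the coins of $\pi_{(1+z)/2}$ of this product is $g(z)^k$. Write $g(z)^k=a^kz^k+\sum_{k<j\le kn}c_{kj}z^j$. Lemma~\ref{lem:expand}, applied to each $\psi_\sigma$, yields
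\begin{equation}\label{eq:triangular}
 m_k(A')=a^km_k(A)+\sum_{k<j\le kn}c_{kj}m_j(A)+O_{kn}(\beta).
\end{equation}

We claim that $M_k(\beta)\le c\beta^\gamma$ for $1\le k\le16n$ and all $\beta>0$. For $k\ge16$ this follows from Lemma~\ref{lem:high}, since $\gamma<1/2$ and $M_k\le1$. For $k<16$ we use downward induction. By \eqref{eq:triangular} and the induction hypothesis,
\[
 M_k(\beta)\le a^{-k}M_k(L\beta)+c'\beta^\gamma\qquad(\beta>0),
\]
the case $\beta>1$ being trivial if $c'\geq 1$. We iterate this inequality and use $M_k\le1$ and $a^{-k}L^\gamma<1$. The result is $M_k(\beta)\le c'(1-a^{-k}L^\gamma)^{-1}\beta^\gamma$, which proves the claim.

Now let $A$ be as in the statement. We may assume $\beta\le1$. Let $B$ equal $A$ with probability $q:=1/(2-2p)\in[1/2,1]$ and equal $U$ otherwise. Then $B\in\cR(2\beta)$ and
\[
 2q\,\bigl(\EE F(A)-pF(U)\bigr)=2\,\EE F(B)-F(U)=m_1(B)+\EE\bigl[F(B)+F(U\setminus B)-F(U)\bigr].
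\]
By \eqref{eq:aa} the right side has norm at most $M_1(2\beta)+4\beta$.
\end{proof}

\section{Fractional partition theorems}\label{sec:frac}

Define $\omega_{\log}(s):=82\,s\log(e/s)$ for $0<s\le1$, and set $\omega_{\log}(0):=0$ and $\omega_{\log}(s):=82$ for $s>1$. This function is continuous and non-decreasing. Note that the first theorem does not require $b(A)\le D|A|$.

\begin{Theorem}\label{thm:sub}
Assume \ref{ass:U} and let $b$ be submodular. Then every fractional partition $w$ of $U$ satisfies
\[
 \|F(w)-F(U)\|\le D|U|\;\omega_{\log}\Bigl(\frac{b(w)}{D|U|}\Bigr).
\]
\end{Theorem}

\begin{proof}
We assume \eqref{eq:norm}. Take a Poisson sample of intensity $1$ from $w$, with union $W$ and overlaps $O_i$, and put
\[
 w^+(A):=e\,\EE\,|\{i\mid O_i=A\}|,\qquad w^-(A):=e\,\PP(U\setminus W=A).
\]
Since $1-p_1=e^{-1}$, \eqref{eq:poisson} shows that both $w^+$ and $w^-$ are fractional partitions. From $b(U\setminus W)\le b(U)+b(W)$ and the second part of Lemma~\ref{lem:overlap} we obtain
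\begin{equation}\label{eq:bpm}
 e^{-1}\bigl(b(w^+)+b(w^-)\bigr)\le b(w)+b(U).
\end{equation}
Moreover, $\|F(W)+F(U\setminus W)-F(U)\|\le2b(W)+b(U)$. Together with both parts of Lemma~\ref{lem:overlap} this gives
\[
 \Bigl\|\sum_iF(Q_i)-F(U)-\sum_iF(O_i)+F(U\setminus W)\Bigr\|\le5\sum_ib(Q_i)+b(U).
\]
Taking expectations, we arrive at
\begin{equation}\label{eq:contract}
 \bigl\|\cE(w)-e^{-1}\bigl(\cE(w^+)-\cE(w^-)\bigr)\bigr\|\le5b(w)+b(U).
\end{equation}

We claim that for all integers $n\ge0$ and all fractional partitions $w$,
\begin{equation}\label{eq:ind}
 \|\cE(w)\|\le5n\,\bigl(b(w)+4b(U)\bigr)+2(2/e)^n.
\end{equation}
This is clear for $n=0$. If it holds for $n$, we apply it to $w^\pm$ and get from \eqref{eq:bpm} and \eqref{eq:contract}
\[
 \|\cE(w)\|\le5b(w)+b(U)+5n\bigl(b(w)+(1+8/e)\,b(U)\bigr)+2(2/e)^{n+1}.
\]
As $1+8/e<4$, this implies \eqref{eq:ind} for $n+1$.

Next we recall why $b(U)\le b(w)$, cf.\ \cite{MT10}. Enumerate $U$ as $y_1,y_2,\dots$, and put $V_i:=\{y_1,\dots,y_i\}$ and $\mu(y_i):=b(V_i)-b(V_{i-1})$. For $y_i\in A$, submodularity gives $b(A\cap V_i)-b(A\cap V_{i-1})\ge\mu(y_i)$. Hence $b(A)\ge\sum_{y\in A}\mu(y)$, and so $b(w)\ge\sum_{y\in U}\mu(y)=b(U)$.

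With $\delta:=b(w)$, \eqref{eq:ind} now yields $\|\cE(w)\|\le25n\delta+2(2/e)^n$. For $0<\delta\le1$ we choose $n=\lceil\log(1/\delta)/\log(e/2)\rceil$. Since $25/\log(e/2)<82$, we obtain $\|\cE(w)\|\le27\delta+82\,\delta\log(1/\delta)\le\omega_{\log}(\delta)$. For $\delta=0$ let $n\to\infty$, and for $\delta>1$ use $\|\cE(w)\|\le2$.
\end{proof}

\begin{Theorem}\label{thm:gen}
For every $0<\gamma<\gamma_*$ there is a constant $c_\gamma$, depending only on $\gamma$, with the following property. If Assumption~\ref{ass:U} holds and $b(A)\le D|A|$ for all $A\subseteq U$, then every fractional partition $w$ of $U$ satisfies
\[
 \|F(w)-F(U)\|\le c_\gamma D|U|\Bigl(\frac{b(w)}{D|U|}\Bigr)^{\gamma}.
\]
\end{Theorem}

\begin{proof}
We assume \eqref{eq:norm}, so that $b\le\lambda$ and $b(w)\le1$. Fix $\beta\in(0,1]$ with $b(U)\le\beta$, and let
\[
 \kappa:=\sup_w\frac{\|\cE(w)\|}{\max\{b(w),\beta\}^\gamma}<\infty.
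\]
We first bound $\kappa$ in terms of $\gamma$ alone. Fix $w$, put $\delta:=\max\{b(w),\beta\}$, and define
\[
 d(t):=t^{-1}\bigl(\EE F(W_t)-p_tF(U)\bigr).
\]
For $0<t\le1$ we have $t/2\le p_t\le t$ and $t-p_t\le t^2/2$. We proceed in three steps.

(1) \emph{Small intensities.} We take expectations in \eqref{eq:overlap}. Both $b(O_i)$ and $\|F(O_i)\|$ are at most $\lambda(O_i)$, and $\EE\sum_i\lambda(O_i)=t-p_t$. Thus $\|tF(w)-\EE F(W_t)\|\le2t\delta+4(t-p_t)$, and consequently
\begin{equation}\label{eq:small}
 \|\cE(w)-d(t)\|\le2\delta+3t\qquad(0<t\le1).
\end{equation}

(2) \emph{Doubling the intensity.} Let $0<t\le1$, and let $W,W'$ be independent copies of $W_t$. The law of $W\cap W'$, divided by $p_t^2$, is a fractional partition $w_t$ with $b(w_t)\le2t\delta/p_t^2\le8\delta/t$. By \eqref{eq:overlap} and subadditivity,
\[
 \|F(W)+F(W')-F(W\cup W')-F(W\cap W')\|\le5\bigl(b(W)+b(W')\bigr).
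\]
Since $2p_t-p_{2t}=p_t^2$, taking expectations gives $\|2t\,d(t)-2t\,d(2t)-p_t^2\,\cE(w_t)\|\le10t\delta$. Using $\gamma<1/2$ we conclude that
\begin{equation}\label{eq:double}
 \|d(t)-d(2t)\|\le5\delta+\frac t2\,\kappa\,(8\delta/t)^\gamma\le5\delta+\sqrt{2t}\,\kappa\,\delta^\gamma.
\end{equation}

(3) \emph{Summation.} Let $\tau:=1/64$ and $N:=\lceil\log_2(1/\delta)\rceil$. Proposition~\ref{prop:random}, applied to $W_\tau$, gives $\|d(\tau)\|\le64c\,\delta^\gamma$. We use \eqref{eq:small} for $t=2^{-N}\tau\le\delta$ and \eqref{eq:double} for $t=2^{-i}\tau$, $1\le i\le N$. As $\sum_{i\ge1}\sqrt{2^{1-i}\tau}<1/2$, we obtain
\[
 \|\cE(w)\|\le5(N+1)\delta+64c\,\delta^\gamma+\tfrac12\kappa\,\delta^\gamma\le\bigl(c'+\tfrac12\kappa\bigr)\delta^\gamma,
\]
where $c'$ depends only on $\gamma$. Hence $\kappa\le2c'$.

It remains to remove the dependence on $b(U)$. Let $b(w)\le s$ with $0<s<1$. For $t=\log(1/s)$ we have
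\[
 b(U)\le\EE\,b(W_t)+\EE\,\lambda(U\setminus W_t)\le ts+e^{-t}=s\log(e/s)\le1.
\]
So we may take $\beta=s\log(e/s)$, and we get $\|\cE(w)\|\le2c'(s\log(e/s))^\gamma$. Applying this with an exponent between $\gamma$ and $\gamma_*$ in place of $\gamma$ absorbs the logarithm. This proves the theorem for $b(w)<1$. For $b(w)=1$ we use $\|\cE(w)\|\le2$.
\end{proof}

\section{An almost additive ergodic theorem}\label{sec:ET}

Let $\cA$ be a finite set and $\cC:G\to\cA$ a coloring. For a non-empty $T\in\cF(G)$, the elements of $\cP(T):=\cA^T$ are the \emph{patterns} on $T$. The pattern $P$ \emph{occurs at} $g\in G$ if $\cC(xg)=P(x)$ for all $x\in T$. We write $\#_P(U)$ for the number of $g$ with $Tg\subseteq U$ at which $P$ occurs.

A function $F$ on $\cF(G)$ is \emph{$\cC$-invariant} if $F(Qg)=F(Q)$ whenever $\cC(xg)=\cC(x)$ for all $x\in Q$. In that case we set $\tilde F(P):=F(Tg)$ if $P$ occurs at $g$, and $\tilde F(P):=0$ if $P$ occurs nowhere. If $F$ is also almost additive, then \eqref{eq:points} provides a constant $C$ with $\|F(Q)\|\le C|Q|$ for all $Q$.

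\begin{Assumption}\label{ass:ET}
The group $G$ is countable and amenable, and $(U_j)$ is a F{\o}lner sequence along which the frequency $\nu_P:=\lim_j\#_P(U_j)/|U_j|$ of every pattern exists. The function $F:\cF(G)\to X$ is $\cC$-invariant and almost additive with boundary term $b$. The constants $C$ and $D$ are as above, and $F_T$ and $\delta(T)$ are given by \eqref{eq:FT}.
\end{Assumption}

\begin{Theorem}\label{thm:ET}
Under Assumption~\ref{ass:ET} the following holds.
\begin{enumerate}[(i)]
\item The limit $\overline F:=\lim_{j}F(U_j)/|U_j|$ exists in $X$, and $\overline F=\lim_nF_{T_n}$ for every F{\o}lner sequence $(T_n)$.
\item Suppose that $b$ is submodular and $\omega=\omega_{\log}$, or that $b$ is subadditive and $\omega(s)=c_\gamma s^\gamma$ with $0<\gamma<\gamma_*$. Then every non-empty finite set $T\subseteq G$ satisfies
\begin{equation}\label{eq:main}
 \|\overline F-F_T\|\le D\,\omega(\delta(T)).
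\end{equation}
\item In the situation of (ii), put $\theta_j:=|\partial_T(U_j)|/|U_j|$. Then for every $j$,
\begin{equation}\label{eq:mainj}
 \Bigl\|\frac{F(U_j)}{|U_j|}-F_T\Bigr\|\le D\,\omega\bigl(\delta(T)+\theta_j\bigr)+C\theta_j+C\sum_{P\in\cP(T)}\Bigl|\frac{\#_P(U_j)}{|U_j|}-\nu_P\Bigr|.
\end{equation}
\end{enumerate}
\end{Theorem}

\begin{Remark}
The estimate of \cite[Theorem~5.5]{PS16} is linear in the numbers $b(T_i)/|T_i|$ of its specially chosen tiles. Section~\ref{sec:opt} shows that linearity is impossible for a single general set. On the other hand, \eqref{eq:mainj} holds for all $j$ and involves only one set $T$, on which no condition is imposed. For submodular $b$, an error $\epsilon D$ in \eqref{eq:main} is guaranteed as soon as $\delta(T)$ is a small multiple of $\epsilon/\log(1/\epsilon)$.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:ET}]
Let $T,U\in\cF(G)$ be non-empty, and put $I:=\{g\in G\mid Tg\subseteq U\}$ and $\theta:=|\partial_T(U)|/|U|$. For any $t\in T$ we have $I\subseteq t^{-1}U\subseteq I\cup\partial_T(U)$, so that $0\le|U|-|I|\le\theta|U|$. Each $x\in U$ lies in $Tg$ for exactly $|T|$ elements $g\in G$. Therefore
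\[
 r_x:=1-\frac{|\{g\in I\mid x\in Tg\}|}{|T|}\ge0\qquad\text{and}\qquad\sum_{x\in U}r_x=|U|-|I|\le\theta|U|.
\]
We give weight $1/|T|$ to $Tg$ for each $g\in I$ and weight $r_x$ to $\{x\}$ for each $x\in U$, adding the weights of coinciding sets. This defines a fractional partition $w$ of $U$. It satisfies
\begin{equation}\label{eq:w}
 \Bigl\|\frac{F(w)}{|U|}-\frac1{|U|}\sum_{g\in I}\frac{F(Tg)}{|T|}\Bigr\|\le C\theta
 \qquad\text{and}\qquad
 \frac{b'(w)}{|U|}\le\frac{b'(T)}{|T|}+b'(\{\id\})\,\theta
\end{equation}
for every translation invariant $b'\ge0$. In the situation of (ii), Theorem~\ref{thm:sub} or Theorem~\ref{thm:gen} now gives
\begin{equation}\label{eq:compare}
 \Bigl\|\frac{F(U)}{|U|}-\frac1{|U|}\sum_{g\in I}\frac{F(Tg)}{|T|}\Bigr\|\le D\,\omega\bigl(\delta(T)+\theta\bigr)+C\theta.
\end{equation}
By $\cC$-invariance, $\sum_{g\in I}F(Tg)=\sum_{P\in\cP(T)}\#_P(U)\tilde F(P)$. Together with $\|\tilde F(P)\|\le C|T|$ this proves (iii).

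For (i), let $b$ be an arbitrary boundary term, let $\epsilon>0$, and take $b_\epsilon\ge b$ from Lemma~\ref{lem:geom}. Assumption~\ref{ass:U} holds on each $U_j$ with $b_\epsilon$ in place of $b$ and with the original constant $D$. We repeat the preceding argument with Theorem~\ref{thm:sub} and with $b'=b_\epsilon$ in \eqref{eq:w}. Since $\theta_j\to0$ and the frequencies exist, we obtain
\[
 \Delta(T):=\limsup_{j\to\infty}\Bigl\|\frac{F(U_j)}{|U_j|}-F_T\Bigr\|\le D\,\omega_{\log}\Bigl(\frac{b_\epsilon(T)}{D|T|}\Bigr).
\]
Along a F{\o}lner sequence $(T_n)$ we have $b_\epsilon(T_n)/|T_n|\to\epsilon$. As $\epsilon$ was arbitrary, $\Delta(T_n)\to0$. Hence $(F(U_j)/|U_j|)_j$ is a Cauchy sequence, and its limit satisfies $\|\overline F-F_{T_n}\|=\Delta(T_n)\to0$. This proves (i). Statement (ii) follows from (iii) as $j\to\infty$.
\end{proof}

If there is only one color, then $F_T=F(T)/|T|$, and \eqref{eq:main} becomes a rate of convergence which is valid along every F{\o}lner sequence.

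\begin{Corollary}\label{cor:inv}
Let $F$ be translation invariant and almost additive, and let $b$ and $\omega$ be as in Theorem~\ref{thm:ET}~(ii). Then $\bigl\|\overline F-F(T)/|T|\bigr\|\le D\,\omega(\delta(T))$ for every non-empty $T\in\cF(G)$.
\end{Corollary}

\begin{Remark}\label{rem:nocolor}
The coloring plays no role in \eqref{eq:compare}, which holds for every almost additive $F$ with $\|F(Q)\|\le C|Q|$ and $b,\omega$ as in (ii). It therefore applies to infinite sets of colors and to maps which are equivariant under a representation of $G$. In the latter case it compares $F(U)/|U|$ with an ergodic average of the vector $F(T)/|T|$. For residually finite amenable groups, approximation by ergodic averages is proved in \cite{BI25}, where \eqref{eq:aa} is assumed only for a restricted class of partitions. Our argument uses \eqref{eq:aa} in full.
\end{Remark}

\section{Optimality of the estimates}\label{sec:opt}

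Both examples below are real-valued and translation invariant. They thus concern the special case of Corollary~\ref{cor:inv}.

\subsection{Submodular boundary terms}

On $\ZZ^2$ let $b(Q)$ be the number of nearest neighbor edges with exactly one endpoint in $Q$. As $b(Q)=|\partial_{\{0,e_1\}}(Q)|+|\partial_{\{0,e_2\}}(Q)|$, this is a submodular boundary term with $D=4$. The triangles
\[
 T_n:=\{(s,t)\in\ZZ^2\mid s,t\ge0,\ s+t<n\}
\]
satisfy $|T_n|=n(n+1)/2$ and $b(T_n)=4n$. They form a F{\o}lner sequence with $\delta(T_n)=2/(n+1)$.

\begin{Theorem}\label{thm:Z2}
There is a translation invariant function $F:\cF(\ZZ^2)\to\RR$, almost additive with boundary term $b$, such that for all $n\ge1$
\[
 \Bigl|\overline F-\frac{F(T_n)}{|T_n|}\Bigr|\ge\frac{\log_2n}{96}\cdot\frac{b(T_n)}{|T_n|}\ge\frac{D}{96}\,\delta(T_n)\log\frac1{\delta(T_n)}.
\]
\end{Theorem}

The proof rests on a counting lemma for the triples $\Delta(x,r):=\{x,\,x+re_1,\,x+re_2\}$.

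\begin{Lemma}\label{lem:rainbow}
Let $c$ be a coloring of $\ZZ^2$ which is constant outside a finite set. Let $N$ be the number of edges whose endpoints have different colors, and let $R_r$ be the number of $x$ such that $\Delta(x,r)$ carries three different colors. Then $\sum_{k\ge0}2^{-k}R_{2^k}\le12N$.
\end{Lemma}

\begin{proof}
For $v\in\ZZ^2$ let $N_v$ be the number of $y$ with $c(y)\ne c(y+v)$. Then $N_{-v}=N_v$, $N_{u+v}\le N_u+N_v$ and $N=N_{e_1}+N_{e_2}$. We call a progression $y-v,y,y+v$ \emph{bad} if the color of $y$ differs from the colors of both ends. Let $Y_v$ be the number of $y$ for which this happens. Since $N_{2v}\le2N_v-Y_v$, we get a telescoping sum:
\begin{equation}\label{eq:telescope}
 \sum_{k\ge0}2^{-k}Y_{2^kv}\le2\sum_{k\ge0}\bigl(2^{-k}N_{2^kv}-2^{-k-1}N_{2^{k+1}v}\bigr)\le2N_v.
\end{equation}

Suppose that $\Delta(x,r)$ carries three colors. Write $(s,t)$ for the point $x+r(s,t)$, and let $(0,0)$, $(1,0)$, $(0,1)$ have the colors $\mathsf A$, $\mathsf B$, $\mathsf C$. Assume that none of the following five progressions is bad. Reading from top to bottom, the first two points of each have different colors, so the third has the color of the second:
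\[
\begin{array}{lll@{\qquad}l}
 (1,0), & (0,0), & (-1,0) & \text{gives }c(-1,0)=\mathsf A,\\
 (-1,0), & (0,1), & (1,2) & \text{gives }c(1,2)=\mathsf C,\\
 (1,2), & (1,0), & (1,-2) & \text{gives }c(1,-2)=\mathsf B,\\
 (1,0), & (0,1), & (-1,2) & \text{gives }c(-1,2)=\mathsf C,\\
 (-1,2), & (0,0), & (1,-2) & \text{gives }c(1,-2)=\mathsf A.
\end{array}
\]
The third and the fifth line contradict each other. Hence $R_r\le\sum_{v\in V}Y_{rv}$, where $V$ consists of $(1,0)$, $(1,1)$, $(0,2)$, $(-1,1)$ and $(1,-2)$. As $\sum_{v\in V}N_v\le4N_{e_1}+6N_{e_2}\le6N$, the lemma follows from \eqref{eq:telescope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z2}]
Let $\rho(0)=\rho(3)=0$, $\rho(1)=1$ and $\rho(2)=-1$. We define
\[
 f_r(Q):=\sum_{x\in\ZZ^2}\rho\bigl(|Q\cap\Delta(x,r)|\bigr)\qquad\text{and}\qquad F(Q):=\frac1{36}\sum_{k\ge0}2^{-k}f_{2^k}(Q).
\]
Only triples which are split by $Q$ contribute, so $|f_r(Q)|\le\min\{3|Q|,\,r\,b(Q)\}$. Thus the series converges. By dominated convergence, $F(U_j)/|U_j|\to0$ along F{\o}lner sequences, that is, $\overline F=0$.

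Let $Q$ be the disjoint union of $Q_1,\dots,Q_m$. Give the color $i$ to $Q_i$ and the color $0$ to the complement of $Q$. For a triple $\Delta$, consider $\sum_i\rho(|Q_i\cap\Delta|)-\rho(|Q\cap\Delta|)$. If $\Delta$ meets at most one $Q_i$, this is $0$. If $\Delta\subseteq Q$ carries two colors, it is $1-1-0=0$. If $\Delta$ carries three colors, it is $3-0$ or $2-(-1)$. By Lemma~\ref{lem:rainbow},
\[
 0\le\sum_iF(Q_i)-F(Q)=\frac3{36}\sum_{k\ge0}2^{-k}R_{2^k}\le N\le\sum_ib(Q_i).
\]
So $F$ is almost additive.

If two points of $\Delta(x,r)$ lie in $T_n$, then so does the third, and this happens exactly for $x\in T_{n-r}$. Here $T_{n-r}=\emptyset$ for $r\ge n$. Hence $f_r(T_n)=3(|T_n|-|T_{n-r}|)\ge0$, and this is at least $3rn/2$ for $r\le n$. There are at least $\log_2n$ values of $k$ with $2^k\le n$. Consequently $F(T_n)\ge\frac{n}{24}\log_2n=\frac{\log_2n}{96}\,b(T_n)$.
\end{proof}

\subsection{Subadditive boundary terms}

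\begin{Theorem}\label{thm:Z}
There is a constant $c>0$ with the following property. For every $0<\epsilon<1/10$ there exist a subadditive boundary term $b$ on $\ZZ$ with $D=1$, a translation invariant function $F:\cF(\ZZ)\to\RR$ which is almost additive with boundary term $b$, and a finite set $T\subseteq\ZZ$ such that
\[
 \delta(T)\le3\epsilon\qquad\text{and}\qquad\Bigl|\overline F-\frac{F(T)}{|T|}\Bigr|\ge c\,\Bigl(\frac{\epsilon}{\log(1/\epsilon)}\Bigr)^{\gamma_*}.
\]
In particular, for $\gamma>\gamma_*$ there is no constant $c_\gamma$ for which \eqref{eq:introgamma} holds.
\end{Theorem}

\begin{proof}
Put $M:=\lfloor2/\epsilon\rfloor$, $d:=\lceil\log_2(M+2)\rceil$, $\eta:=\epsilon/(d+2)$ and $\kappa:=\eta^{\gamma_*}/24$. We proceed in four steps.

(1) \emph{A set with nearly independent translates.} Let $q\ge5$ be a prime, $\ZZ_q:=\ZZ/q\ZZ$, and let $\lambda$ be the normalized counting measure on $\ZZ_q$. Let $S\subseteq\ZZ_q$ be the set of non-zero squares. For $y\in\ZZ_q$ put $x(y):=(\one_{S+h}(y))_{h\in\ZZ_q}$. Weil's bound \cite[Theorem~5.41]{LN97} states that the Legendre symbol satisfies
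\[
 \Bigl|\sum_{y\in\ZZ_q}\prod_{i=1}^k\Bigl(\frac{y-h_i}{q}\Bigr)\Bigr|\le(k-1)\sqrt q
\]
for $k\ge1$ and distinct $h_1,\dots,h_k$. The symbol of $y-h$ equals $2x_h(y)-1$ unless $y=h$. So for uniformly distributed $y$, the joint law of any $M$ coordinates of $x(y)$ tends to the uniform law as $q\to\infty$, uniformly in the choice of the coordinates. We fix $q$ so large that
\begin{equation}\label{eq:indep}
 \pi(u)\le\frac1q\sum_{y\in\ZZ_q}u(x(y))+\epsilon
\end{equation}
for every $u:\{0,1\}^{\ZZ_q}\to[0,M+2]$ which depends on at most $M$ coordinates.

(2) \emph{Set functions on $\ZZ_q$.} For a Boolean function $\phi$ on $\{0,1\}^{\ZZ_q}$ let $[\phi]:=\{y\mid\phi(x(y))=1\}$. For $E\subseteq\ZZ_q$ we define
\[
 b_0(E):=\min_\phi\bigl(\epsilon L(\phi)+\lambda(E\triangle[\phi])\bigr)\qquad\text{and}\qquad f(E):=a(\phi_E),
\]
where $\phi_E$ is a fixed minimizer. Then $b_0$ is subadditive and $b_0\le\lambda$. Both $b_0$ and $f$ vanish on $\emptyset$ and on $\ZZ_q$.

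For $E=S+h$, the choice $\phi=x_h$ gives $b_0(E)\le\epsilon$. Constant functions cost at least $2/5$, so $\phi_E$ is a literal and $[\phi_E]=E$. A negated variable defines a set of size $(q+1)/2\ne|S|$. Thus $\phi_E$ is a variable and $f(S+h)=1$.

(3) \emph{Almost additivity.} Let $E_0$ be the disjoint union of $E_1,\dots,E_k$, and put $B:=\sum_{i\ge1}b_0(E_i)\le1$. We claim that
\begin{equation}\label{eq:faa}
 \kappa\,\Bigl|\sum_{i\ge1}f(E_i)-f(E_0)\Bigr|\le B.
\end{equation}
Write $\phi_i:=\phi_{E_i}$, $\ell:=\sum_{i\ge0}L(\phi_i)$ and $\zeta:=\sum_{i\ge0}\lambda(E_i\triangle[\phi_i])$. Since $b_0(E_0)\le B$, we have $\epsilon\ell+\zeta\le2B$, and so $\ell\le M$. If $\ell=0$, all $f(E_i)$ vanish. We therefore assume $\ell\ge1$.

If $\phi_i\equiv1$, then $1-\lambda(E_i)=b_0(E_i)\le\lambda(E_i)$, which is possible for at most two indices $i\ge1$. Hence at most $M+2$ of the functions $\phi_1,\dots,\phi_k$ are non-zero. Place these at the leaves of a binary tree of depth at most $d$. For an inner vertex $v$, form the disjunction of the leaves in each of its two subtrees, and let $\psi_v$ be the conjunction of these two functions. Let $\psi$ be the disjunction of all leaves. The identity $\alpha+\alpha'=(\alpha\vee\alpha')+(\alpha\wedge\alpha')$ shows that
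\[
 u:=\sum_{i\ge1}\phi_i-\phi_0=\sum_v\psi_v+(\psi\wedge\neg\phi_0)-(\phi_0\wedge\neg\psi).
\]
Where the last term is non-zero, all other terms on the right vanish. So the Boolean functions on the right, taken without signs, add up to $|u|$. Their sizes add up to at most $(d+2)\ell$. Since $\sum_{i\ge1}\one_{E_i}=\one_{E_0}$, \eqref{eq:indep} gives $\pi(|u|)\le\zeta+\epsilon$. We apply Lemma~\ref{lem:gamma}~(b) to each term and use the linearity of $a$:
\[
 \eta^{\gamma_*}|a(u)|\le6\bigl(\zeta+\epsilon+\eta(d+2)\ell\bigr)\le12(\zeta+\epsilon\ell)\le24B.
\]
This is \eqref{eq:faa}.

(4) \emph{Transfer to $\ZZ$.} For $Q\in\cF(\ZZ)$ and $n\in\ZZ$ let $Q^{(n)}:=\{r\bmod q\mid0\le r<q,\ n+r\in Q\}$, and set
\[
 b(Q):=\sum_{n\in\ZZ}b_0(Q^{(n)}),\qquad F(Q):=\kappa\sum_{n\in\ZZ}f(Q^{(n)}).
\]
Both functions are translation invariant. The function $b$ is subadditive and satisfies $b(Q)\le|Q|$ as well as $b(Q)\le|\partial_{\{0,\dots,q-1\}}(Q)|$. So it is a boundary term with $D=1$, and $F$ is almost additive by \eqref{eq:faa}. As $F$ is bounded on intervals, $\overline F=0$.

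Let $T:=\{0\le n<Nq\mid n\bmod q\in S\}$, so that $|T|=N|S|$. For $0\le n\le(N-1)q$ the set $T^{(n)}$ is a translate of $S$, and at most $2q$ further sets $T^{(n)}$ are non-empty. Since $2<q/|S|\le5/2$, step (2) gives $F(T)/|T|\ge2\kappa$ and $b(T)/|T|\le3\epsilon$ for large $N$. Finally, $d+2$ is at most a constant multiple of $\log(1/\epsilon)$.
\end{proof}

\section{Integrated density of states}\label{sec:IDS}

We record what Theorem~\ref{thm:ET} gives for the operators studied in \cite[Section~7]{PS16}. Let $G$ be infinite, finitely generated and amenable, with a coloring $\cC$ whose frequencies exist along $(U_j)$. Let $\cH$ be a finite dimensional Hilbert space. Let $H$ be a self-adjoint, $\cC$-invariant operator of finite hopping range on $\ell^2(G,\cH)$ with overall range $R\ge1$, in the terminology of that paper. Write $B_R$ for the ball of radius $R$ around $\id$ and $\partial^RQ:=\partial_{B_R}(Q)$.

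Let $F(Q)$ be the eigenvalue counting function of the restriction of $H$ to $Q\setminus\partial^RQ$. We regard it as a bounded right-continuous function on $\RR$, with the supremum norm. By \cite[Proposition~4.6]{LSV11}, see also \cite[Section~7]{PS16}, $F$ is $\cC$-invariant and almost additive with boundary term $b(Q)=4\dim(\cH)|\partial^RQ|$. The integrated density of states is $N_H=\overline F/\dim(\cH)$.

\begin{Corollary}
For every non-empty finite set $T\subseteq G$,
\[
 \Bigl\|N_H-\frac{F_T}{\dim(\cH)}\Bigr\|_\infty\le328\,\frac{|\partial^RT|}{|T|}\,\log\frac{e\,|B_R|\,|T|}{|\partial^RT|}.
\]
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:geom}, $b$ is submodular with $D=4\dim(\cH)|B_R|$. Now apply \eqref{eq:main}.
\end{proof}

We do not claim that the logarithm is needed for this particular function $F$.

\section{Appendix}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
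(a) Let $\phi$ be non-constant and depend on the variables $x_1,\dots,x_n$, where $n\le L(\phi)$. Then $a(\phi)=\pi\bigl((2\phi-1)\sum_i(2x_i-1)\bigr)$. By the Cauchy--Schwarz inequality $|a(\phi)|\le\sqrt n$, and so $\gamma_*\le1/2$.

The lower bound is the construction of \cite{Val84}. The formula $(x_1\wedge x_2)\vee(x_3\wedge x_4)$ is true with probability $h(p)=2p^2-p^4$. The point $p_0=(\sqrt5-1)/2$ satisfies $h(p_0)=p_0$ and $h'(p_0)=(\sqrt5-1)^2$. Compose the formula $k$ times with itself, using $4^k$ distinct variables. Then replace each variable, independently with probability $r:=2p_0-1$, by the constant $1$. The resulting random function $\phi$ has $L(\phi)\le4^k$, and $\EE\,\pi_p(\phi)$ is the $k$-th iterate of $h$ at the point $r+(1-r)p$. For $p=1/2$ this point is $p_0$. Therefore
\[
 4^{k\gamma_*}\ge\EE\,a(\phi)=(1-r)(\sqrt5-1)^{2k},
\]
and we let $k\to\infty$.

(b) We may assume that $\phi$ is not constant. Write $s:=\pi(\phi)>0$ and $L:=L(\phi)$. As $s^{1-\gamma_*}(\eta L)^{\gamma_*}\le s+\eta L$, it suffices to show $|a(\phi)|\le6s^{1-\gamma_*}L^{\gamma_*}$. This is clear for $s\ge1/2$. Otherwise let $k:=\lfloor1/s\rfloor\ge1/(2s)$, and let $\psi$ be the disjunction of $k$ copies of $\phi$ in disjoint sets of variables. Then $|a(\psi)|=k(1-s)^{k-1}|a(\phi)|\ge k|a(\phi)|/e$, while $|a(\psi)|\le(kL)^{\gamma_*}$. Hence $|a(\phi)|\le e\,(2s)^{1-\gamma_*}L^{\gamma_*}$, and $2e<6$.
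\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
By \cite{Val84}, the majority function of $n$ variables has a formula of size $O(n^{5.3})$. All threshold functions of $n$ variables arise from the majority of $2n+1$ variables by fixing some of them. Hence the indicator functions $[x_1+\dots+x_n=l]$ have size $O(n^6)$, uniformly in $l$.

Let $A\in\cR(\beta)$ and $n\ge2k$, and put $S_l:=[x_1+\dots+x_n=l]$ for $0\le l\le n$. We write $\pi(\,\cdot\mid\psi)$ for the conditional expectation given $\psi=1$ under the uniform law. Let $0\le j<k$, let $\sigma\in\{0,1\}^j$ contain $u$ ones, and suppose that $\psi:=\alpha_\sigma\wedge S_l$ is not identically zero. For $j<i\le n$ and $1\le r\le l-u$ set
\[
 \psi_{i,r}:=\psi\wedge x_i\wedge[x_{j+1}+\dots+x_i=r].
\]
This function says that $\psi$ holds and that the $r$-th one after position $j$ is at position $i$. Thus $\psi=\sum_i\psi_{i,r}$ for every $r$, and $\psi\wedge x_i=\sum_r\psi_{i,r}$ for every $i$. There are at most $n^2$ functions $\psi_{i,r}$, each of size $O(n^6)$. By symmetry, $\Phi(\psi\wedge x_i)$ does not depend on $i>j$. Evaluating $\sum_{i,r}\Phi(\psi_{i,r})$ in both ways by \eqref{eq:Phi}, we find
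\[
 (n-j)\,\Phi(\psi\wedge x_{j+1})=(l-u)\,\Phi(\psi)+O(n^8\beta).
\]
Since $n-j\ge n/2$ and $(l-u)/(n-j)=\pi(x_{j+1}\mid\psi)$, it follows that
\[
 \Phi(\psi\wedge x_{j+1})=\pi(x_{j+1}\mid\psi)\,\Phi(\psi)+O(n^7\beta).
\]
By \eqref{eq:Phi} the same holds with $\neg x_{j+1}$ in place of $x_{j+1}$. Induction on $j$ now gives
\[
 \Phi(\alpha_\sigma\wedge S_l)=\pi(\alpha_\sigma\mid S_l)\,\Phi(S_l)+O_k(n^7\beta)\qquad(\sigma\in\{0,1\}^k).
\]
If $\alpha_\sigma\wedge S_l\equiv0$, this is trivially true. We sum over $l$, use \eqref{eq:Phi} once more, and then sum over $\sigma$ with the signs $\chi(\sigma)$. In the notation of the proof of Lemma~\ref{lem:expand}, the result is
\[
 m_k(A)=\sum_{l=0}^n\pi(\chi_{\{1,\dots,k\}}\mid S_l)\,\Phi(S_l)+O_k(n^8\beta).
\]

Let $\overline\chi$ be the average of the $\binom nk$ orthonormal functions $\chi_S$ with $|S|=k$. On the set $\{S_l=1\}$ it is constant and equal to $\pi(\chi_{\{1,\dots,k\}}\mid S_l)$. As $\|\Phi(S_l)\|\le\pi(S_l)$, the sum above has norm at most $\pi(|\overline\chi|)\le\binom nk^{-1/2}$. Finally, we choose $n:=\lceil2k\beta^{-1/16}\rceil$. Then $n^8\beta\le(3k)^8\beta^{1/2}$, and $\binom nk^{-1/2}\le(n/k)^{-k/2}\le\beta^{k/32}\le\beta^{1/2}$ because $k\ge16$.
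\end{proof}

\end{document}
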